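\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cyc}{\otimes_{\mathrm{cyc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\def\Ai{$A_\infty$}

\title{A cyclic K\"unneth theorem for Fukaya algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fukaya algebra of a compact Lagrangian is cyclic for the Poincar\'e pairing. The known K\"unneth theorems describe the algebra of a product only after this pairing has been forgotten. We construct a tensor product of unital cyclic filtered \Ai-algebras, with curvature allowed, and prove that the cyclic Fukaya algebra of $L_1\times L_2$ is the tensor product of those of $L_1$ and $L_2$, for all compact, relatively spin Lagrangians. When the moduli spaces of disks are regular we extend this to bulk deformations coming from the two factors. We show that it fails for general bulk deformations.
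\end{abstract}

\section{Introduction}

Let $L$ be a compact, relatively spin Lagrangian in a symplectic manifold which is compact or convex at infinity. The holomorphic disks bounded by $L$ define a filtered \Ai-algebra \cite{FOOO}. Fukaya \cite{Fuk10} realized it as a structure $\mF(L)$ on the de Rham complex which is strictly unital and cyclic for the Poincar\'e pairing. Its minimal model $\mH(L)$, on $H^*(L;\RR)$, is an invariant of $L$ up to \emph{cyclic} isomorphism. This is a finer relation than quasi-isomorphism (Example \ref{finer}), and the cyclic structure is needed for open Gromov--Witten invariants \cite{Fuk11} and is used in the generation criterion of \cite{AFOOO}.

Amorim \cite{Am17} proved that $\mF(L_1\times L_2)$ is quasi-isomorphic to the tensor product $\mF(L_1)\otimes_\infty\mF(L_2)$ of \cite{Am16}. Fukaya \cite[\S16]{Fuk25} later obtained a K\"unneth theorem for categories of immersed Lagrangians. Neither result involves the cyclic structure. On the algebraic side, Amorim and Tu \cite{AT19} constructed a tensor product of cyclic \Ai-algebras, and Azubuike \cite{Az} recently constructed a weak Calabi--Yau structure on $A\otimes_\infty B$. Both constructions are for algebras without curvature, so they do not apply to $\mF(L)$ in general.

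In this paper we define a tensor product $\cyc$ of unital cyclic filtered \Ai-algebras. One replaces each factor by a curved dg-algebra with a trace, takes the ordinary tensor product, and passes to a cyclic minimal model. The result is well defined up to unital cyclic isomorphism, and it becomes $\otimes_\infty$ when the pairing is forgotten. Our main result is the following.

\begin{thm}\label{main}
Let $L_1\subset M_1$ and $L_2\subset M_2$ be compact, relatively spin Lagrangians. There is an isomorphism of unital cyclic filtered \Ai-algebras
$$\mH(L_1\times L_2)\cong\mH(L_1)\cyc\mH(L_2),$$
whose linear part in energy zero is given by the K\"unneth map \eqref{Kmap}.
\end{thm}

The hypotheses are those of \cite[Theorem 1.1]{Am17}, and that theorem is what remains after forgetting the pairings. Here is a first consequence. A bounding cochain $b$ is a solution of $\sum_k\m_k(b,\dots,b)=\mP(b)e$. Its Floer cohomology is a Frobenius algebra over the Novikov field, with trace $\int_L$.

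\begin{cor}
Given bounding cochains $b_i$ on $L_i$, there is a bounding cochain $b$ on $L_1\times L_2$ with $\mP(b)=\mP(b_1)+\mP(b_2)$ such that
$$HF(L_1\times L_2,b)\cong HF(L_1,b_1)\otimes HF(L_2,b_2)$$
as Frobenius algebras.
\end{cor}
\begin{proof}
Push $b_i$ forward to a dg model $D_i$ of $\mH(L_i)$. The sum of the two images is a bounding cochain of $D_1\otimes D_2$, and the twisted complex, its product and its trace are the tensor products of those of the factors. Push this sum forward to $\mH(L_1\times L_2)$, using Theorem \ref{main} and Lemma \ref{inverse}. By Lemma \ref{floer}, each push-forward preserves the Frobenius algebra.
\end{proof}

One would also like to allow bulk deformations. The formula cannot hold for all of them, and we prove it for the natural ones under a transversality assumption.

\begin{thm}\label{bulk}
Suppose the moduli spaces of disks of $L_1$, $L_2$ and $L_1\times L_2$ are regular, in the sense of Section \ref{secbulk}. For all bulk parameters $\gamma_i$ on $M_i$ there is a unital cyclic isomorphism
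$$\mH(L_1\times L_2,\ p_1^*\gamma_1+p_2^*\gamma_2)\cong\mH(L_1,\gamma_1)\cyc\mH(L_2,\gamma_2).$$
For a general bulk parameter on $M_1\times M_2$, the left side need not be quasi-isomorphic to any tensor product of filtered deformations of $H^*(L_1)$ and $H^*(L_2)$.
\end{thm}

We do not prove Theorem \ref{bulk} without regularity. That would require a version of Section \ref{secgeom} with interior marked points.

The main tool is an algebraic criterion. A \emph{K\"unneth triple} (Definition \ref{triple}) consists of an algebra with two commuting subalgebras and a multiplicative trace. A \emph{Calabi--Yau equivalence} is a quasi-isomorphism which preserves the class of the trace in cyclic cohomology.

\begin{thm}\label{criterion}
Let $(C_1,C_2,C)$ be a K\"unneth triple and let $D_i$ be any dg model of $C_i$. Then $C$ is Calabi--Yau equivalent to $D_1\otimes D_2$, compatibly with the K\"unneth maps on cohomology. The same holds modulo $T^E$.
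\end{thm}

The geometric input comes from applying Amorim's construction to Fukaya's cyclic perturbations.

\begin{thm}\label{geom}
For each $E>0$, the reductions of $\mF(L_1)$, $\mF(L_2)$ and $\mF(L_1\times L_2)$ modulo $T^E$ are isomorphic to algebras forming a K\"unneth triple. The isomorphisms are unital and cyclic, with linear part the identity in energy zero.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
A dg model of $\mF(L_i)$ reduces to a dg model modulo $T^E$. So by Theorems \ref{criterion} and \ref{geom}, the two sides are Calabi--Yau equivalent modulo $T^E$, for every $E$. By Theorem \ref{darboux} they are cyclically isomorphic modulo $T^E$, always with the same linear part in energy zero. Proposition \ref{limit} then gives an isomorphism without truncation.
\end{proof}

The idea behind Theorem \ref{criterion} is the following. The trace of $C$ vanishes on both subalgebras, so it cannot be recovered by restricting it. But it determines a noncommutative symplectic form, and this form restricts to $dt_1\wedge dt_2$, where $t_i$ is the trace of $C_i$. The restriction thus depends only on the factors, and we show that restriction is injective on cohomology.

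Section \ref{secalg} fixes notation. Section \ref{secCY} relates Calabi--Yau structures to cyclic and dg models. In Section \ref{sectensor} we prove Theorem \ref{criterion} and define $\cyc$. Section \ref{secgeom} proves Theorem \ref{geom}; the Kuranishi structures of \cite{Fuk10,Am17} are quoted there, and are used nowhere else. Section \ref{seclimit} removes the truncation and Section \ref{secbulk} treats bulk deformations.

\medskip
\noindent{\bf Conventions:} Lagrangians have positive dimension, and $n_i=\dim L_i$. We write $|u|$ for the degree and $\|u\|=|u|-1$. Commutators are graded. Multilinear maps are extended to coefficients by the Koszul rule, using shifted degrees. Tensor products, direct sums and spans of commutators are completed whenever there is a filtration.

\section{Filtered \Ai-algebras}\label{secalg}

\subsection{Basic notions}
Fix a discrete submonoid $G\subset\RR_{\geq0}\times2\ZZ$, with projections $E$ and $\mu$. Let $\Lambda_G$ be the graded ring of series $\sum c_\beta T^\beta$ with real coefficients, where $T^\beta$ has degree $\mu(\beta)$. When working modulo $T^E$ we set $T^\beta=0$ for $E(\beta)>E$. Sections \ref{secalg}--\ref{sectensor} apply to both cases.

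An \emph{algebra} is a strictly unital $G$-gapped filtered \Ai-algebra $C$, with the sign conventions of \cite[\S2]{Am17}, such that $H(C)=H^*(C,\m_{1,0})$ is finite dimensional and the unit $e$ is nonzero in $H(C)$. The operations $\m_k=\sum\m_{k,\beta}T^\beta$ have degree one on $C[1]$, and we put $u\cdot v=(-1)^{|u|}\m_{2,0}(u,v)$. We say $C$ is \emph{minimal} if $\m_{1,0}=0$, and a \emph{dg-algebra} if $\m_2=\m_{2,0}$ and $\m_k=0$ for $k>2$. The tensor product of two dg-algebras has the usual product and differential, and curvature $\m_0\otimes e+e\otimes\m_0$.

Homomorphisms are unital and may have a constant term $f_0$ of positive energy. We call $f$ a quasi-isomorphism if $f_{1,0}$ induces an isomorphism on $H$. Between minimal algebras such an $f$ is invertible. We use two standard facts \cite[Chapters 4, 5]{FOOO}, \cite[\S2]{Am16}, whose inductive proofs also apply modulo $T^E$. Every algebra receives a quasi-isomorphism from a minimal one, and every quasi-isomorphism $C\to C'$ has a homotopy inverse $C'\to C$.

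Choose $N$ with $NE(\beta)>2$ for all $\beta\neq0$. In a ring of noncommutative power series over $\Lambda_G$, a word of length $k$ times $T^\beta$ has \emph{order} $k+NE(\beta)$. The possible orders form a discrete set. Hence a filtered map of complexes which are complete for the order is a quasi-isomorphism as soon as it is one on the associated graded complexes.

\subsection{Dual algebras}
A \emph{curved ring} is a complete graded $\Lambda_G$-algebra $S$ with a derivation $\partial$ of degree one and an element $W$ of degree two, such that $\partial W=0$ and $\partial^2=[W,\cdot\,]$. Adjoin freely a variable $\tau$ of degree one. Then $S\langle\tau\rangle$ has a differential $Q$, with $Q^2=0$, given by
\begin{equation}\label{Q}
Q\tau=\tau^2-W,\qquad Qs=\partial s+[\tau,s]\quad(s\in S).
\end{equation}
A \emph{bounding cochain of $C$ over $S$} is an element $b\in S\otimes C[1]$, of degree zero and positive order, with
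\begin{equation}\label{MC}
\partial b+\sum_{k\geq0}\m_k(b,\dots,b)=We .
\end{equation}
Equivalently, $\xi=\tau e+b$ satisfies $Q\xi+\sum\m_k(\xi,\dots,\xi)=0$. A homomorphism $f$ sends $b$ to the bounding cochain $f_*b=\sum f_k(b,\dots,b)$. Bounding cochains with noncommutative coefficients go back to Cho, Hong and Lau \cite{CHL}.

Let $A$ be minimal. Choose a basis $v_0=e,v_1,\dots,v_r$ of $A[1]$, with dual variables $x^0=\tau,x^1,\dots,x^r$, and put
$$R_A=\Lambda_G\langle\langle x^1,\dots,x^r\rangle\rangle,\qquad\mO_A=R_A\langle\tau\rangle,\qquad\bx=\sum_{i\geq0}x^iv_i .$$
The equation $Q\bx+\sum\m_k(\bx,\dots,\bx)=0$ defines a differential on $\mO_A$ which raises order by at least one. Strict unitality says exactly that it has the form \eqref{Q}, so $R_A$ is a curved ring.

Homomorphisms $A\to C$ are the same as bounding cochains of $C$ over $R_A$, by $f\mapsto f_*(\bx-\tau e)$. If $C$ is also minimal, they are the continuous maps of $\Lambda_G$-algebras $\mO_C\to\mO_A$ which commute with $Q$ and are \emph{unital}, meaning that they send $R_C$ into $R_A$ and $\tau$ into $\tau+R_A$. We call a derivation $w$ of $\mO_A$ \emph{unital} if $w(x^i)\in R_A$ for all $i\geq0$. It follows from \eqref{Q} that $[Q,w]$ is then unital too.

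\subsection{Traces}
A \emph{trace} of dimension $n>0$ on $C$ is a $\Lambda_G$-valued linear map $\tr$ of degree $-n$ such that:
\begin{itemize}
\item $\tr e=0$, and $\tr\circ\,\m_k=0$ for $k\neq0,2$;
\item $\tr\m_2(u,v)=-(-1)^{\|u\|\|v\|}\tr\m_2(v,u)$;
\item the energy zero part of $\tr(u\cdot v)$ is a perfect pairing on $H(C)$.
\end{itemize}
On a dg-algebra the first two conditions describe a closed graded trace which vanishes on $e$.

As in \cite{Fuk10}, an algebra is \emph{cyclic} if it has a real pairing of degree $-n$, graded antisymmetric on $C[1]$ and perfect on $H(C)$, for which $\langle\m_k(u_1,\dots,u_k),u_0\rangle$ is cyclically symmetric. Putting $u_0=e$ shows that $\tr=\langle e,\cdot\,\rangle$ is a trace with $\tr\m_2=\langle\ ,\ \rangle$. A homomorphism is \emph{cyclic} if
$$\sum_i\big\langle f_i(u_1,\dots,u_i),f_{k-i}(u_{i+1},\dots,u_k)\big\rangle$$
equals $\langle u_1,u_2\rangle$ for $k=2$ and vanishes otherwise. Putting $u_1=e$ gives $\tr f_1=\tr$ and $\tr f_k=0$ for $k\geq2$. For minimal algebras, set $\varpi_A=\langle\bx,\bx\rangle\in\mO_A$. Cyclicity of $A$ then reads $Q\varpi_A=0$, and cyclicity of $f:A\to A'$ reads $f^*\varpi_{A'}=\varpi_A$.

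\begin{defn}\label{triple}
A \emph{K\"unneth triple} consists of algebras $C_1,C_2,C$ with traces, and linear maps $\iota_i:C_i\to C$ of degree zero, such that:
\begin{itemize}
\item[(a)] $\iota_i$ preserves the unit and each $\m_k$ with $k\geq1$, and $\m_0^C=\iota_1\m_0^{C_1}+\iota_2\m_0^{C_2}$;
\item[(b)] $\m_{k,\beta}$ vanishes on every list of elements $\iota_1a_1$ and $\iota_2a_2$ in which both kinds occur, unless $(k,\beta)=(2,0)$, and $\iota_1a_1\cdot\iota_2a_2=(-1)^{|a_1||a_2|}\iota_2a_2\cdot\iota_1a_1$;
\item[(c)] $K(a_1\otimes a_2)=\iota_1a_1\cdot\iota_2a_2$ induces an isomorphism $H(C_1)\otimes H(C_2)\to H(C)$;
\item[(d)] $\tr K(a_1\otimes a_2)=\tr a_1\tr a_2$.
\end{itemize}
\end{defn}

Conditions (a) and (b) are part of Amorim's definition of commuting subalgebras \cite[Definitions 2.4, 2.5]{Am17}. If $D_1,D_2$ are dg-algebras with traces, then $(D_1,D_2,D_1\otimes D_2)$ is a K\"unneth triple for the product trace.

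We also record a classical computation. For an augmented algebra $U$ with augmentation ideal $\bar U$, let $C^\lambda_*(\bar U)$ be Connes' complex and $HC_*(\bar U)$ its homology.

\begin{lem}\label{HC}
If $U$ is a free graded algebra over $\RR$, then $HC_j(\bar U)=0$ for $j\geq1$. If $U$ is a tensor product of two free algebras, then $HC_j(\bar U)=0$ for $j\geq2$.
\end{lem}
\begin{proof}
Since $U$ is graded by word length and the characteristic is zero, Connes' sequence breaks into short exact sequences $0\to HC_{j-1}(\bar U)\to HH_j(U)\to HC_j(\bar U)\to0$ for $j\geq1$ \cite[Theorem 4.1.13]{Lod}. Hochschild homology vanishes for $j\geq2$ in the first case and, by the K\"unneth formula, for $j\geq3$ in the second.
\end{proof}

\section{Calabi--Yau structures and their models}\label{secCY}

Let $CC(C)$ be the reduced cyclic cochain complex. It consists of the $\Lambda_G$-valued functionals on cyclically invariant tensors in $\bigoplus_{k\geq1}(C/\RR e)[1]^{\otimes k}$, with differential dual to the bar differential. Homomorphisms act by pull-back. Filter by order, counting the number of inputs as the length. On the associated graded only $\m_{1,0}$ and $f_{1,0}$ survive, so quasi-isomorphisms induce isomorphisms on the cohomology $HC^*(C)$. A trace is a cocycle of length one.

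\begin{defn}
A \emph{Calabi--Yau structure} of dimension $n$ on $C$ is a class $\phi\in HC^*(C)$, of the degree of an $n$-dimensional trace, whose component $\phi_{1,0}$ of length one and energy zero makes $\phi_{1,0}(u\cdot v)$ a perfect pairing on $H(C)$. A \emph{Calabi--Yau equivalence} is a quasi-isomorphism preserving these classes. A \emph{dg model} of $(C,\phi)$ is a dg-algebra with a trace, together with a Calabi--Yau equivalence to it from $(C,\phi)$.
\end{defn}

Cyclic quasi-isomorphisms are Calabi--Yau equivalences, since they preserve the trace.

\begin{lem}\label{inverse}
Every Calabi--Yau algebra is equivalent to a minimal one. If $f:C'\to C$ is a Calabi--Yau equivalence, there is one $C\to C'$ which is inverse to $f$ on $H$.
\end{lem}
\begin{proof}
Take a quasi-isomorphism $i:A\to C$ with $A$ minimal, and give $A$ the class $i^*\phi$. Let $p:C\to A$ be any quasi-isomorphism. Replacing $p$ by $(pi)^{-1}p$ we get $pi=\mathrm{id}$. Then $p^*=(i^*)^{-1}$ on $HC^*$, so $p$ is a Calabi--Yau equivalence. If $i':A'\to C'$ is chosen in the same way, then $i'(pfi')^{-1}p$ is the required map.
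\end{proof}

\subsection{Cyclic models}
The following theorem is due to Kontsevich and Soibelman \cite{KS} for algebras without curvature. Cho and Lee \cite{CL} studied the filtered case, and Amorim and Tu \cite{AT22} the unital uncurved case. We need curvature and strict units together (compare the remarks after Theorem 1.1 of \cite{AFOOO}), so we give a proof. Like Van den Bergh \cite{VdB}, we write closed two-forms as sums of commutators.

\begin{thm}\label{darboux}
Every Calabi--Yau algebra is equivalent to a minimal cyclic algebra. If $f$ is a Calabi--Yau equivalence between minimal cyclic algebras, there is a unital cyclic isomorphism with the same linear part $f_{1,0}$.
\end{thm}

Let $A$ be minimal and $R=R_A$. Evaluation on $\bx$ identifies $CC(A)$ with $R/(\Lambda_G+[R,R])$, with differential $\pm\partial$. Define
$$Y(R)=\big\{[\tau,r]+\kappa\ :\ r\in R/\Lambda_G,\ \kappa\in[R,R]\big\}\subset\mO_A .$$
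It is preserved by unital automorphisms and unital derivations. By \eqref{Q},
\begin{equation}\label{QY}
Q\big([\tau,r]+\kappa\big)=[\tau,\kappa-\partial r]+\big(\partial\kappa-[W,r]\big),
\end{equation}
so $Y(R)$ is a subcomplex. Its cycles are exactly the elements $Qr$, with the constant term removed, for which $r$ is a cocycle of $CC(A)$. Two cycles are homologous if and only if these cocycles are cohomologous. One direction is \eqref{QY}. The other follows from $Q(\partial\gamma+\kappa)=Q(\kappa-[\tau,\gamma])$, which holds because $Q^2\gamma=0$. We say that the cycle \emph{represents} the class of $(-1)^nr$. With this sign, $\varpi_A$ represents the trace of a cyclic algebra.

Suppose the cycle $\varpi$ represents a Calabi--Yau structure $\phi$. Its part of order two is then $\varpi_2=\phi_{1,0}(\m_{2,0}(\bx,\bx))$, so
$$\varpi_2=\tfrac12\sum_{i,j\geq0}g_{ij}[x^i,x^j]$$
with $(g_{ij})$ real, graded antisymmetric and invertible. The other terms of $\varpi$ have order at least three.

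\begin{lem}\label{solve}
Let $\varpi\in Y(R)$ have leading term $\varpi_2$ as above, and let $\eta\in Y(R)$ be homogeneous of order $\geq\nu$. There is a unital derivation $w$, raising order by at least $\nu-2$, such that $w\varpi-\eta$ has order $\geq\nu+1$.
\end{lem}
\begin{proof}
Using $[u,vv']=[uv,v']\pm[v'u,v]$ repeatedly, write $\eta=\sum_{j\geq0}[u_j,x^j]$ with $u_j\in R$ of order $\geq\nu-1$. For any derivation, $w\varpi_2=\sum g_{ij}[wx^i,x^j]$. Define $w$ by solving $\sum_ig_{ij}\,wx^i=u_j$. Then $w\varpi-\eta=w(\varpi-\varpi_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{darboux}]
By Lemma \ref{inverse} we may start with a minimal $A$. Let $\varpi$ represent its Calabi--Yau structure. If $\eta=\varpi-\varpi_2$ has order $\nu\geq3$, take $w$ from Lemma \ref{solve}. It has degree zero, and $e^{-w}\varpi-\varpi_2$ has order $\geq\nu+1$. Iterating gives a unital automorphism $\Phi$ with $\Phi\varpi=\varpi_2$. The differential $\Phi Q\Phi^{-1}$ again has the form \eqref{Q}, and it kills $\varpi_2$. It therefore defines a minimal cyclic algebra. This algebra is isomorphic to $A$ by $\Phi$, which preserves the classes because $\Phi([\tau,r]+\kappa)\in[\tau,\Phi r]+[R,R]$.

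For the second statement, let $f:A\to A'$ be a Calabi--Yau equivalence and put $\varpi=f^*\varpi_{A'}$. Then $\varpi_A-\varpi=Q\eta$ for some $\eta\in Y(R)$, of order $\nu\geq2$. Take $w$ from Lemma \ref{solve}, which now has degree $-1$, and set $v=[Q,w]$. This is a unital derivation of degree zero which commutes with $Q$ and raises order by at least $\nu-1\geq1$. Since $v\varpi=Qw\varpi$,
$$\varpi_A-e^v\varpi=Q\Big(\eta-w\varpi-\sum_{j\geq1}\frac{v^jw\varpi}{(j+1)!}\Big).$$
The element in parentheses lies in $Y(R)$ and has order $\geq\nu+1$. Iterating gives a unital automorphism $\Psi$ which commutes with $Q$, is the identity to leading order, and satisfies $\Psi\varpi=\varpi_A$. Then $\Psi f^*$ defines the required cyclic isomorphism.
\end{proof}

\subsection{Dg models}

\begin{prop}\label{dgmodel}
Every Calabi--Yau algebra has a dg model.
\end{prop}
\begin{proof}
We may assume the algebra $A$ is minimal. We use the curved cobar construction \cite{Pos}. Let $D$ be the free unital real algebra on symbols $d_\omega$, one for each nonempty word $\omega$ in $x^1,\dots,x^r$. Grade it so that $b=\sum_\omega\omega\,d_\omega\in R_A\otimes D[1]$ has degree zero. Define an element $\m_0$ and a derivation $\m_1$ by requiring \eqref{MC} to hold: the coefficient of the empty word determines $\m_0$, and that of $\omega$ determines $\m_1d_\omega$. Applying $\partial$ to \eqref{MC} gives
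$$\m_1\m_0+\big(\m_1\m_1b+\m_2(\m_0,b)+\m_2(b,\m_0)\big)=0 .$$
Comparing coefficients shows that $D$ is a dg-algebra, and $b$ defines a homomorphism $A\to D$.

Filter $D$ by the total length of the words. The part of $\m_{1,0}$ which preserves this length is $d_\omega\mapsto\sum_{\omega=\omega'\omega''}\pm d_{\omega'}d_{\omega''}$. This is the cobar differential of a tensor coalgebra, whose cohomology has basis $1,d_{x^1},\dots,d_{x^r}$. Hence $A\to D$ is a quasi-isomorphism.

The $\Lambda_G$-valued functionals $\theta$ on $D/(\RR e+[D,D])$ form a complex under composition with $\m_1$. By \eqref{MC}, the map $\theta\mapsto\theta(b)$ is, up to sign, a chain map to $CC(A)$. It is filtered by order, where length means total length. Let $U=\RR\langle x^1,\dots,x^r\rangle$. Functionals on cyclic words $d_{\omega_0}\cdots d_{\omega_j}$ form $C_j^\lambda(\bar U)$, and the transpose of the cobar differential is the Hochschild boundary. So the associated graded map is the projection $C^\lambda_*(\bar U)\to HC_0(\bar U)$, with coefficients extended. This is a quasi-isomorphism by Lemma \ref{HC}. Thus the Calabi--Yau class of $A$ is $[\theta(b)]$ for some closed $\theta$, and $\theta$ is the required trace.
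\end{proof}

\begin{lem}\label{floer}
Let $f:C\to C'$ be a Calabi--Yau equivalence of algebras with traces, and let $b$ be a bounding cochain of $C$ with scalar coefficients. The induced isomorphism of algebras $HF(C,b)\to HF(C',f_*b)$ preserves traces.
\end{lem}
\begin{proof}
The existence of the isomorphism is standard \cite[\S5.2]{FOOO}. Let $u$ be a cocycle of the twisted differential and let $\varepsilon^2=0$. Then $b_\varepsilon=b+\varepsilon u$ is again a bounding cochain. We know that $f^*\tr'-\tr$ is the coboundary of some $\psi\in CC(C)$. Evaluate both on $\sum_{k\geq1}b_\varepsilon^{\otimes k}$. Since $\psi$ vanishes on tensors containing $e$, its coboundary gives $\pm\psi(\m_0)$. So $\tr'(f_*b_\varepsilon)-\tr(b_\varepsilon)$ is independent of $\varepsilon$, which is the claim.
\end{proof}

\begin{exa}\label{finer}
Minimal algebras on $H^*(S^1)$ have $R=\Lambda_G[[x]]$ and $\partial=0$, so they are given by a series $W(x)$. All of them are cyclic, with trace $x$. Take $\mu(\alpha)=2$ and $\mu(\beta)=0$, with $\beta\neq 0$. The algebras $W=T^\alpha x^2$ and $W=T^\alpha(1+T^\beta)^2x^2$ are isomorphic, by rescaling $x$. They are not cyclically isomorphic, because a cyclic isomorphism must have the form $x\mapsto x+c$.
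\end{exa}

\section{The cyclic tensor product}\label{sectensor}

Fix minimal Calabi--Yau algebras $A_1,A_2$, with dual rings $R_1=\Lambda_G\langle\langle x^i\rangle\rangle$ and $R_2=\Lambda_G\langle\langle y^j\rangle\rangle$. Let $S=R_1\otimes R_2$, with $\partial=\partial_1+\partial_2$ and $W=W_1+W_2$.

\begin{lem}\label{sum}
Suppose $(C_1,C_2,C)$ satisfies Definition \ref{triple}(a) and (b), and let $b_i$ be a bounding cochain of $C_i$ over $R_i$. Then $b=\iota_1b_1+\iota_2b_2$ is a bounding cochain of $C$ over $S$.
\end{lem}
\begin{proof}
By (b), the only mixed terms in \eqref{MC} are $\m_2(\iota_1b_1,\iota_2b_2)$ and $\m_2(\iota_2b_2,\iota_1b_1)$. They cancel, since $R_1$ and $R_2$ commute in $S$. By (a), the other terms add up to $(W_1+W_2)e$.
\end{proof}

\subsection{A resolution of $S$}
The product basis of $A_1\otimes A_2$ has dual variables $\tau,x^i,y^j,z^{ij}$, with $i,j\geq1$.

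\begin{lem}\label{resolution}
There is a minimal algebra $P$, with underlying graded algebra $A_1\otimes A_2$, such that the map
$$\pi:R_P\to S,\qquad(x,y,z)\mapsto(x,y,0),$$
commutes with $\partial$ and preserves $W$.
\end{lem}
\begin{proof}
Choose quasi-isomorphisms $A_i\to D_i$ to dg-algebras, and a quasi-isomorphism $p$ from $D_1\otimes D_2$ to a minimal algebra $P$. Identify $P$ with $A_1\otimes A_2$ through cohomology. Lemma \ref{sum} gives a bounding cochain $b$ of $D_1\otimes D_2$ over $S$. Then $\tau e+p_*b$ defines an algebra map $\pi:\mO_P\to S\langle\tau\rangle$ commuting with $Q$. It sends $(\tau,x,y,z)$ to $(\tau,x,y,0)$ modulo elements of $S$ of order $\geq2$. In particular $\pi$ maps $R_P$ onto $S$, and elements of order $\geq2$ lift to elements of order $\geq2$.

Subtract such lifts from the variables, so that the congruences become equalities. This unital change of coordinates replaces $P$ by an isomorphic algebra with the same $\m_{2,0}$. Now $\pi$ fixes $\tau$, and \eqref{Q} gives the claim.
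\end{proof}

For the rest of this section, \emph{each $z^{ij}$ counts as a word of length two} in the definition of order. Since $P$ is minimal and $NE(\beta)>2$ for $\beta\neq0$, the derivation $\partial$ does not lower order. Its order-preserving part $\delta$ is read off from $\m_{2,0}$:
$$\delta x^i=\delta y^j=0,\qquad\delta z^{ij}=\pm[x^i,y^j].$$
On $S$, the derivation $\partial$ raises order. So the associated graded of $\pi$ is obtained by extension of coefficients from
\begin{equation}\label{koszul}
\big(\RR\langle x,y,z\rangle,\delta\big)\longrightarrow\big(\RR\langle x\rangle\otimes\RR\langle y\rangle,0\big).
\end{equation}
This is the Koszul resolution of a tensor product of two free algebras \cite[Chapters 3, 4]{LV}. It is a surjective quasi-isomorphism, finite dimensional in each order.

\begin{prop}\label{lift}
Every bounding cochain $b$ of an algebra $C$ over $S$ lifts to a bounding cochain $\tilde b$ over $R_P$. Suppose $(C_1,C_2,C)$ satisfies Definition \ref{triple}(a)--(c), and $b$ comes by Lemma \ref{sum} from quasi-isomorphisms $A_i\to C_i$. Then $\tilde b$ defines a quasi-isomorphism $P\to C$ which induces $K$ on cohomology.
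\end{prop}
\begin{proof}
Let $I=\ker\pi$. Its associated graded is $\delta$-acyclic, by \eqref{koszul}. Choose any lift $\tilde b$ of positive order, and put
$$F=\partial\tilde b+\sum_k\m_k(\tilde b,\dots,\tilde b)-We\ \in\ I\otimes C[1].$$
The \Ai-relations, unitality and $\partial^2=[W,\cdot\,]$ give
$$\partial F+\sum\m_k(\tilde b,\dots,F,\dots,\tilde b)=0 .$$
So the leading term of $F$ is a cycle for $\delta+\m_{1,0}$ in the acyclic complex $\operatorname{gr}I\otimes C[1]$. Subtracting from $\tilde b$ a lift to $I\otimes C[1]$ of a primitive raises the order of $F$. The process converges, which proves the first statement.

The resulting homomorphism $P\to C$ induces a map of algebras $A_1\otimes A_2\to H(C)$. The coefficients of $x^i$ and $y^j$ in $\tilde b$ and in $b$ agree, so this map restricts to the given ones on $A_1$ and $A_2$. It is therefore $K$, which is an isomorphism by (c).
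\end{proof}

\subsection{Restriction of the symplectic form}
We extend the complex $Y$ to rings which are not free. Let $\Br(S)=C_1^\lambda(S)/\operatorname{im}\big(C_2^\lambda(S)\to C_1^\lambda(S)\big)$. It is spanned by $\Lambda_G$-bilinear, graded antisymmetric symbols $\{u,v\}$ subject to
$$\{uv,w\}=\{u,vw\}+(-1)^{|u|(|v|+|w|)}\{v,wu\}.$$
These relations imply
\begin{equation}\label{jacobi}
\{1,w\}=0,\qquad\{[u,v],w\}=\{u,[v,w]\}-(-1)^{|u||v|}\{v,[u,w]\}.
\end{equation}
Let $c\{u,v\}=[u,v]$, and let $\partial$ act on symbols by the Leibniz rule. Define
$$Y(S)=S/\Lambda_G\oplus\Br(S),\qquad\mathsf d(r,\kappa)=\big(c\kappa-\partial r,\ \partial\kappa-\{W,r\}\big).$$
The same definition makes sense for $R_P$. There $c$ identifies $\Br(R_P)$ with $[R_P,R_P]$, because its kernel is a first cyclic homology group and vanishes by Lemma \ref{HC}. By \eqref{QY} we recover the earlier complex $Y(R_P)$. The map $\pi$ induces a surjection $Y(\pi):Y(R_P)\to Y(S)$ commuting with $\mathsf d$. In particular $\mathsf d^2=0$ on $Y(S)$.

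\begin{prop}\label{injective}
$Y(\pi)$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Let $U$ be either of the dg-algebras in \eqref{koszul}. The term $\{W,r\}$ raises order. So the associated graded of $Y$ is, up to signs and extension of coefficients, the total complex of
$$C_1^\lambda(\bar U)/\operatorname{im}C_2^\lambda(\bar U)\longrightarrow C_0^\lambda(\bar U).$$
This is a quotient of the total complex of $C_*^\lambda(\bar U)$. For the Hochschild boundary, the kernel of the quotient map has homology $HC_j(\bar U)$ for $j\geq2$, computed with $\delta$ ignored. These groups vanish by Lemma \ref{HC}. Everything is finite dimensional in each order, so the kernel is acyclic for the total differential. Finally, \eqref{koszul} induces a quasi-isomorphism of Connes complexes, because tensor powers and coinvariants of finite groups are exact over $\RR$.
\end{proof}

Let $C$ have a trace of dimension $n$, and let $b=\sum s_lv_l$ be a bounding cochain over $S$ or $R_P$, with $v_l\in C[1]$. By antisymmetry, $\tr\m_2(b,b)=\frac12\sum g_{lm}[s_l,s_m]$, where $g_{lm}$ is $\tr\m_2(v_l,v_m)$ times the Koszul sign. Put
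$$\chi(b)=\Big((-1)^n\tr b,\ \tfrac12\sum g_{lm}\{s_l,s_m\}\Big)\in Y .$$
Clearly $Y(\pi)\chi(\tilde b)=\chi(\pi\tilde b)$. Applying $\tr$ to \eqref{MC} gives
$$\tr\m_2(b,b)=(-1)^n\partial(\tr b)-\tr\m_0 .$$
Hence, if $\tilde b$ defines $f:P\to C$, then $\chi(\tilde b)$ is a cycle of $Y(R_P)$ representing $f^*[\tr]$.

\begin{proof}[Proof of Theorem \ref{criterion}]
Choose minimal Calabi--Yau algebras $A_i$ with equivalences $A_i\to C_i$, given by bounding cochains $b_i$ over $R_i$. Put $t_i=\tr b_i\in R_i$ and $b=\iota_1b_1+\iota_2b_2$. Proposition \ref{lift} gives a lift $\tilde b$ and a quasi-isomorphism $f:P\to C$.

We compute $\chi(b)$. By Definition \ref{triple}(d) and $\tr e=0$, the trace of $C$ vanishes on the images of $\iota_1$ and $\iota_2$. So $\tr b=0$, and by (a) we have $\tr\m_2(\iota_ia,\iota_ia')=0$. The mixed terms are
$$\tr\m_2(\iota_1a_1,\iota_2a_2)=(-1)^{|a_1|}\tr a_1\tr a_2 .$$
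They vanish unless $|a_i|\equiv n_i\pmod2$, where $n_i$ is the dimension of the trace of $C_i$. All Koszul signs are thus determined by $n_1$ and $n_2$, and
\begin{equation}\label{key}
\chi(b)=\big(0,\ \epsilon\{t_1,t_2\}\big),\qquad\epsilon=\epsilon(n_1,n_2)=\pm1 .
\end{equation}
This is a form of the Loday--Quillen product \cite[\S4.4]{Lod}.

The class of \eqref{key} in $Y(S)$ depends only on the classes $[t_i]\in HC^*(A_i)$. Indeed, $R_1$ commutes with $R_2$, so \eqref{jacobi} shows that $\{u_1,u_2\}=0$ for $u_i\in R_i$ whenever one $u_i$ lies in $\Lambda_G+[R_i,R_i]$. In particular $\{\gamma,\partial t_2\}=0$ for $\gamma\in R_1$, since $t_2$ is a cocycle. Therefore
$$\mathsf d\big(0,\{\gamma,t_2\}\big)=\big(0,\{\partial\gamma,t_2\}\big).$$
The argument for $t_2$ is symmetric.

Now repeat the construction for the triple $(D_1,D_2,D_1\otimes D_2)$, using the equivalences $A_i\to C_i\to D_i$ and the same $P$. We get $\tilde b'$ and a quasi-isomorphism $f':P\to D_1\otimes D_2$. The classes $[t_i]$ are the same for the two triples, so $\chi(\tilde b)$ and $\chi(\tilde b')$ have homologous images in $Y(S)$. By Proposition \ref{injective} they are homologous. Thus $f$ and $f'$ pull back the two traces to the same class on $P$. Both induce $K$ on cohomology, and Lemma \ref{inverse} finishes the proof.
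\end{proof}

\begin{defn}
For Calabi--Yau algebras $A_1,A_2$, let $A_1\cyc A_2$ be a minimal cyclic algebra equivalent to $D_1\otimes D_2$ with the product trace, where $D_i$ is a dg model of $A_i$.
\end{defn}

\begin{cor}
The algebra $A_1\cyc A_2$ exists. Up to unital cyclic isomorphism it depends only on the Calabi--Yau equivalence classes of $A_1$ and $A_2$. The operation $\cyc$ is associative up to such isomorphisms, and $A_1\cyc A_2$ is quasi-isomorphic to $A_1\otimes_\infty A_2$.
\end{cor}
\begin{proof}
Existence follows from Proposition \ref{dgmodel} and Theorem \ref{darboux}. For independence of choices, apply Theorem \ref{criterion} to the triple formed from a second pair of dg models, and use Theorem \ref{darboux}. Associativity holds because $D_1\otimes D_2$ is a dg model of $A_1\cyc A_2$. By definition \cite[\S3]{Am16}, $A_1\otimes_\infty A_2$ is the tensor product of certain dg-algebras quasi-isomorphic to $A_1$ and $A_2$. Proposition \ref{lift}, which does not use traces, gives quasi-isomorphisms from $P$ to this algebra and to $D_1\otimes D_2$.
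\end{proof}

We do not compare $\cyc$ with the operadic product of \cite{AT19} in the uncurved case.

\section{$\mF(L_1\times L_2)$ modulo $T^E$}\label{secgeom}

Fix a compatible almost complex structure. For $k\geq0$ let $\mM_k(\beta)$ be the moduli space of stable disks of class $\beta$ with $k$ boundary marked points. For $k=0$ it includes the limits in which the boundary shrinks to a point on a sphere \cite[\S3]{Fuk10}. A \emph{cyclic system} up to energy $E$ consists of Kuranishi structures, and continuous families of sufficiently small transversal multisections, on the spaces $\mM_k(\beta)$ with $E(\beta)\leq E$, such that:
\begin{itemize}
\item[(S1)] they are compatible with forgetting any boundary marked point;
\item[(S2)] they are invariant under cyclic permutation of the marked points;
\item[(S3)] for $k\geq1$, the map $ev_0$ is a submersion on the zero sets of the multisections;
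\item[(S4)] on each boundary stratum they are the fiber product of the data on the pieces.
\end{itemize}
Compatibility and signs are understood as in \cite[\S3.1]{Am17}. We quote two results.

\begin{thm}[{Fukaya \cite[\S\S3, 5, 7--12]{Fuk10}}]\label{fukaya}
Cyclic systems exist, and are obtained by choosing data on the spaces $\mM_0(\beta)$ and pulling them back. Every cyclic system defines a unital cyclic algebra modulo $T^E$ on $\Omega^*(L)$, with trace $\int_L$. This algebra is pseudo-isotopic to the reduction of $\mF(L)$, and hence isomorphic to it by a unital cyclic isomorphism with $f_{1,0}=\mathrm{id}$.
\end{thm}

On $M_1\times M_2$ we use the product almost complex structure, and we take $G=G(L_1)+G(L_2)$. Define
$$\iota_1\xi_1=(-1)^{|\xi_1|n_2}p_1^*\xi_1,\qquad\iota_2\xi_2=(-1)^{|\xi_2|n_1}p_2^*\xi_2 .$$
Since $u\cdot v=u\wedge v$ in the conventions we use, this gives
\begin{equation}\label{Kmap}
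K(\xi_1\otimes\xi_2)=(-1)^{|\xi_1|n_2+|\xi_2|n_1}\,p_1^*\xi_1\wedge p_2^*\xi_2 .
\end{equation}

\begin{thm}[{Amorim \cite[Propositions 4.2--4.4, 4.7 and \S5]{Am17}}]\label{amorim}
Pull back the data of Fukaya's construction for $L_1$ and $L_2$ along the maps
$$\mM_k(\beta_1\times\beta_2)\to\mM_1(\beta_1)\times\mM_1(\beta_2),\qquad k\geq1 .$$
The result is a system of Kuranishi structures and transversal multisections which satisfies (S3) and (S4), and is compatible with forgetting the input marked points. The three algebras modulo $T^E$ so obtained satisfy Definition \ref{triple}(a) and (b) for the maps $\iota_i$.
\end{thm}

In \cite{Am17} the data on the factors need not come from $\mM_0$. We now require that they do.

\begin{prop}\label{cyclicproduct}
If the data on $L_1$ and $L_2$ are cyclic systems pulled back from the spaces $\mM_0(\beta_i)$, then the data of Theorem \ref{amorim} extend to $k=0$ and form a cyclic system.
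\end{prop}
\begin{proof}
If $\beta_2=0$, the moduli space and its data are the product of those for $\beta_1$ with $L_2$ \cite[Proposition 4.3]{Am17}, and there is nothing to prove. The case $\beta_1=0$ is the same, so assume both classes are nonzero.

Let $q=(\Sigma,\vec z,(u_1,u_2))\in\mM_k(\beta_1\times\beta_2)$. Deleting $\vec z$ and stabilizing $u_i$ gives a point of $\mM_0(\beta_i)$. Fukaya's chart $V_i$ at this point consists of maps $v_i$ whose domains are stabilized by a finite set $\mathbf w_i$ of interior points. These maps send the points of $\mathbf w_i$ to fixed local slices, and satisfy $\bar\partial v_i\in\mathcal E_i$ for an obstruction space $\mathcal E_i$. Let $s_i$ be the Kuranishi map and $\mathfrak s_i$ the family of multisections.

For $k\geq1$, the chart at $q$ constructed in \cite[\S\S5.1, 5.3]{Am17} is
\begin{equation}\label{chart}
V=\big\{(\Sigma',v_1,v_2)\ :\ (\Sigma'_i,v_i)\in V_i\text{ for }i=1,2\big\}.
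\end{equation}
Here $\Sigma'$ ranges over the stable disks near $\Sigma$ with boundary points $\vec z$ and interior points $\mathbf w_1\sqcup\mathbf w_2$. The contraction $c_i:\Sigma'\to\Sigma_i'$ forgets all points except $\mathbf w_i$, and a point of $V$ stands for the map $(v_1c_1,v_2c_2)$. The obstruction bundle, the Kuranishi map and the multisection are the pull-backs of $\mathcal E_1\oplus\mathcal E_2$, $(s_1,s_2)$ and $(\mathfrak s_1,\mathfrak s_2)$ under the projection $\varphi:V\to V_1\times V_2$. The coordinate changes are induced by those of the factors. In \cite{Am17} the curves $\Sigma'_i$ retain the point $z_0$. By our hypothesis the data on the factors do not depend on $z_0$, so deleting it changes nothing.

In this description the boundary points occur only as marked points of $\Sigma'$, and $\varphi$ does not depend on them. Relabelling them cyclically is therefore an isomorphism of all the data, which is (S2). Conjugating by this isomorphism turns forgetting an input into forgetting $z_0$. This gives (S1) for the maps $\mM_{k+1}\to\mM_k$ with $k\geq1$.

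For $k=0$ we define the data by the same formula \eqref{chart}. Then (S1) holds for $\mM_1\to\mM_0$ by construction, and we must check smoothness and transversality. Add one boundary point $z_0$ to $q$.
\begin{itemize}
\item If the boundary of $q$ is not collapsed, put $z_0$ at a smooth boundary point. The chart for $k=1$ is then the product of $V$ with an interval, which records the position of $z_0$.
\item If the boundary is collapsed, $z_0$ lies on a constant disk attached at an interior node. The chart for $k=1$ has a complex gluing parameter $\sigma$ at that node. Changing $\arg\sigma$ only moves $z_0$, and $V$ is the slice $\sigma\in\RR_{\geq0}$.
\end{itemize}
In both cases the data on $V$, including the coordinate changes, are restrictions of the data for $k=1$ to a slice. The latter are invariant under moving $z_0$, which is the direction complementary to the slice. Smoothness and stratumwise transversality therefore follow from the case $k=1$.

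It remains to check (S4) for $k=0$. On a stratum with a boundary node, the contractions $c_i$ are computed separately on the two sides of the node, and the data on each factor are fiber products. So \eqref{chart} restricts to the fiber product of the charts of the two sides, exactly as for $k\geq1$. On the stratum with collapsed boundary it restricts to the fiber product of $L_1\times L_2$ with the chart defined by the same formula for spheres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Use the three cyclic systems of Proposition \ref{cyclicproduct}. By Theorem \ref{fukaya}, they define algebras with trace $\int$ which are isomorphic, in the required way, to the reductions of the three Fukaya algebras. Conditions (a) and (b) of Definition \ref{triple} hold by Theorem \ref{amorim}. Condition (c) is the classical K\"unneth theorem. In (d), both sides vanish unless $|\xi_i|=n_i$. In that case the sign in \eqref{Kmap} is $+1$, and (d) is Fubini's theorem.
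\end{proof}

\section{From $\mH(L_1\times L_2)$ modulo $T^E$ to $\mH(L_1\times L_2)$}\label{seclimit}

The isomorphisms obtained for different $E$ need not be compatible. In \cite[\S6]{Am17} the analogous problem is solved with one-parameter families of product perturbations. For minimal models it can be solved algebraically.

\begin{prop}\label{limit}
Let $A,A'$ be minimal cyclic algebras over $\Lambda_G$ and let $\ell:A\to A'$ be a linear isomorphism. Suppose that for every $E$ there is a unital cyclic isomorphism modulo $T^E$ with $f_{1,0}=\ell$. Then there is such an isomorphism over $\Lambda_G$.
\end{prop}
\begin{proof}
Give every variable length one again. Let $\mO_A^\nu$ be the quotient of $\mO_A$ by the elements of order $>\nu$, a finite dimensional real algebra. Let $X_\nu$ be the set of filtered, unital, degree zero isomorphisms of $\Lambda_G$-algebras $\mO_{A'}^\nu\to\mO_A^\nu$ which commute with $Q$, send $\varpi_{A'}$ to $\varpi_A$, and have leading term $\ell^*$. An isomorphism modulo $T^E$ with $NE\geq\nu$ gives an element of $X_\nu$, so $X_\nu\neq\emptyset$.

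The set $X_\nu$ is a torsor under the real algebraic group $\Gamma_\nu$ defined in the same way with $A'=A$ and $\ell=\mathrm{id}$. For fixed $\nu$ and $\nu'\to\infty$, the images of $\Gamma_{\nu'}$ in $\Gamma_\nu$ form a decreasing chain of Lie subgroups, each with finitely many components. The dimension eventually stabilizes, and then so does the number of components. Hence the chain stabilizes.

The images of $X_{\nu'}$ in $X_\nu$ are nested cosets of these subgroups, so they stabilize to a nonempty set. The stable images surject onto one another, and therefore $\varprojlim X_\nu\neq\emptyset$. Any element of the limit is the required isomorphism.
\end{proof}

\section{Bulk deformations}\label{secbulk}

Let $\mM_{l,k+1}(\beta)$ be the moduli space of stable disks with $l$ interior and $k+1$ boundary marked points. Following Solomon and Tukachinsky \cite{ST}, we call the moduli spaces \emph{regular} if they are transversally cut out smooth orbifolds with corners and $ev_0$ is a submersion. This holds, for example, for $\RR P^n\subset\mathbb CP^n$ and for products of such pairs.

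A \emph{bulk parameter} is a series $\gamma=\sum T^\alpha\gamma_\alpha$ with $E(\alpha)>0$, where $\gamma_\alpha$ is a closed form on $M$ of degree $2-\mu(\alpha)$. We enlarge $G$ to contain the labels $\alpha$. The operations of $\mF(L,\gamma)$ are defined like those of $\mF(L)$, by integrating over $\mM_{l,k+1}(\beta)$ with $\gamma$ inserted at each interior point, and summing over $l$ with weight $1/l!$. The interior points contribute no signs, since $\gamma$ is even and they carry complex orientations. The result is a unital cyclic algebra \cite[\S\S2, 3]{ST}, whose minimal cyclic model we denote by $\mH(L,\gamma)$.

\begin{proof}[Proof of Theorem \ref{bulk}]
By Theorems \ref{criterion} and \ref{darboux}, it is enough to show that the three deformed algebras form a K\"unneth triple. Conditions (c) and (d) are unchanged, so we check (a) and (b).

Expand the bulk parameter $p_1^*\gamma_1+p_2^*\gamma_2$. Each operation becomes a sum, with weights $1/(l_1!\,l_2!)$, of integrals over $\mM_{l_1+l_2,k+1}(\beta_1\times\beta_2)$, in which $l_i$ interior points carry $p_i^*\gamma_i$. Suppose $k_i$ of the inputs are pulled back from $L_i$, with $k_1+k_2=k$. Call the $i$-th factor \emph{stable} if $\beta_i\neq0$ or $2l_i+k_i\geq2$.

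If both factors are stable, then the integrand and $ev_0$ factor through the forgetful map to
$$\mM_{l_1,k_1+1}(\beta_1)\times\mM_{l_2,k_2+1}(\beta_2).$$
This map is smooth on the locus of smooth domains, which has full measure, and the dimension of its target is smaller by two. So the integral vanishes. This is the dimension count of \cite[Proposition 4.5]{Am17}.

If only the first factor is stable, then $\beta_2=0$, $l_2=0$ and $k_2\leq1$. The moduli space is $(-1)^{n_2k}\mM_{l_1,k+1}(\beta_1)\times L_2$, oriented as in \cite[Proposition 4.3]{Am17}. For $k_2=0$ we obtain $\iota_1$ of the corresponding term for $L_1$, with the signs computed in \cite[Proposition 4.7]{Am17}. For $k_2=1$, the integrand does not depend on the position of the input from $L_2$, and forgetting that point leaves a stable map. So the integral vanishes. The case where only the second factor is stable is symmetric.

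If neither factor is stable, only the de Rham differential and the wedge product of an input from each factor remain. This proves (a) and (b).

For the last statement, let $M_i=\RR^2/\ZZ^2$, with coordinates $(x_i,y_i)$, and let $L_i=\{y_i=0\}$. Take $\gamma=T^\alpha dx_1\wedge dx_2$. All disks are constant, so $\mF(L_1\times L_2,\gamma)$ is the de Rham algebra of the two-torus with curvature $\pm T^\alpha dx_1\wedge dx_2$. A bounding cochain would be a one-form $b$ with $db=\pm T^\alpha dx_1\wedge dx_2$, which contradicts Stokes' theorem.

On the other hand, the curvature of any minimal algebra on $H^*(S^1)$ is even, so it is a multiple of the unit. Such an algebra has the bounding cochain $0$. Hence any tensor product of two such algebras has a bounding cochain, and so does every algebra quasi-isomorphic to it.
\end{proof}

\end{document}
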